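\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\mathrm d}

\title{Short-range order from finite covers: finitely dependent tilings by boxes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
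A stationary process on $\Z^d$ is \emph{finitely dependent} when its restrictions to sets further apart than some constant are independent. We determine, in every dimension $d\ge2$, which finite sets of boxes admit a finitely dependent tiling: the only obstructions are those visible in a coordinate plane. This was known for $d=2$, by work of N.~Chandgotia and A.~Thorat. In particular $\Z^d$ has a finitely dependent perfect matching for all $d\ge3$, although it has no continuous one in the sense of descriptive combinatorics. The proof builds the process from a random lift of the grid to a finite cover. We also solve the continuous tiling problem of S.~Gao, S.~Jackson, E.~Krohne and B.~Seward for boxes in dimension three. Finally we construct a shift of finite type on $\Z^4$ which has no periodic point and carries a finitely dependent process.
\end{abstract}

\section{Introduction}

\textbf{Finitely dependent processes} are random configurations on $\Z^d$ whose restrictions to two sets are independent as soon as the distance between the sets exceeds a fixed constant. In this text they are always stationary. They display a very strong form of short-range order, and a basic question is which local constraints they can satisfy.

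\paragraph*{Colourings.}
A.~Holroyd and T.~Liggett~\cite{HL} constructed finitely dependent proper $4$-colourings of $\Z^d$. On the other hand A.~Holroyd, O.~Schramm and D.~Wilson~\cite{HSW} used a height function to rule out three colours when $d\ge2$.

\paragraph*{Continuous solutions.}
A \emph{continuous solution} of a shift of finite type is a continuous equivariant map to it from the free part of the full shift. It exists exactly when the constraints can be met by a distributed algorithm in $O(\log^*n)$ rounds, and it yields a finitely dependent process~\cite{Bern,GR}. That process is a local function of the colouring of Holroyd and Liggett. Other methods of construction are scarce, as is stressed in~\cite{CT}.

\paragraph*{Tilings by boxes.}
S.~Gao, S.~Jackson, E.~Krohne and B.~Seward~\cite[Question 3.1.8]{GJKS} asked whether one can decide if the tilings by a given finite set of boxes have a continuous solution. N.~Chandgotia and A.~Thorat~\cite{CT} recently settled the case $d=2$. There, a continuous solution exists if and only if a finitely dependent process does, and both fail exactly when, for some $p,q\ge2$, every box is tiled by $p\times1$ and $1\times q$ bars. Thus $\Z^2$ has no finitely dependent perfect matching. In higher dimension, constructions from colourings apply when all large boxes can be tiled. This leaves out, among others, the perfect matchings of $\Z^3$.

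\paragraph*{Covers and the range of order.}
S.~Gangloff, B.~Hellouin de Menibus and P.~Oprocha~\cite{GHO} studied homomorphisms from $\Z^2$ to a finite graph by lifting them to its \emph{square cover}, in which walks that differ by a square are identified. When this cover is infinite, the lift keeps a record of the configuration over long distances, and patterns need a linear gap to be glued. When it is finite, one works in the cover, where every cycle decomposes into squares, and a logarithmic gap suffices. We prove a similar dichotomy for exact independence.

\paragraph*{This article.}
We consider the following problem.

\begin{problem*}
\textbf{1.} Which finite sets of boxes admit a finitely dependent tiling of $\Z^d$? \textbf{2.} Which ones admit a continuous solution?
\end{problem*}

We identify a box with the vector $t=(t_1,\dots,t_d)$ of its side lengths. The relevant condition on a finite set $T$ of boxes is:
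\begin{equation}\tag{P}\label{P}
\text{for all $i\ne j$ and all primes $p,q$, some $t\in T$ has $p\nmid t_i$ and $q\nmid t_j$.}
\end{equation}
It can be checked by factoring the side lengths. We solve the first part of the problem completely, and the second part in dimension three.

\begin{theorem*}
Let $d\ge2$. There is a finitely dependent tiling of $\Z^d$ by $T$ if and only if \eqref{P} holds (Theorem~\ref{thm:main}). For $d=3$, there is a continuous solution if and only if \eqref{P} holds and the volumes of the boxes have greatest common divisor $1$ (Theorem~\ref{thm:three}).
\end{theorem*}

In particular $\Z^d$ has a finitely dependent perfect matching for every $d\ge3$, and finite dependence does not imply the existence of a continuous solution (Corollary~\ref{cor:matching}).

When \eqref{P} fails, plane sections of a tiling lift to an infinite tree, and this is the obstruction found in~\cite{CT}. The new part is the converse. We attach to $T$ a finite complex, and \eqref{P} implies that its loops decompose into squares and triangles. Its higher homotopy groups may still prevent a continuous solution. We show that all these higher obstructions vanish on a suitable finite cover of the grid. Choosing an independent random point in each fibre of this cover then gives a stationary process.

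The method has two further applications. A graph with an odd closed walk of finite order in its square group receives a continuous homomorphism in every dimension (Theorem~\ref{thm:hom}); the case of order two is a recent theorem of R.~Wang~\cite{Wang}. With circles in place of finite fibres, we obtain for $d\ge4$ a shift of finite type without periodic points which carries a finitely dependent process (Theorem~\ref{thm:aperiodic}). In these dimensions this strengthens M.~Hochman's theorem~\cite{Hoch} that a strongly irreducible shift need not have periodic points.

\paragraph*{Physical interpretation.}
The random lift is a gauge field with a prescribed flux through each square, written in a uniformly random gauge. That such a field can take the place of a broken translation symmetry is a familiar idea in the physics of dimer liquids~\cite{MSF}, and it guided our construction.

\paragraph*{Structure of the article.}
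Section~\ref{sec:phase} introduces the phase complex and treats the case where \eqref{P} fails. Section~\ref{sec:covers} constructs the finite covers, and Section~\ref{sec:short} turns them into processes. Continuous solutions are the subject of Section~\ref{sec:continuous}. Section~\ref{sec:aperiodic} contains the example without periodic points, and Section~\ref{sec:open} lists what remains open.

\section{Definitions and notations}

We write $\|\cdot\|$ for the sup norm on $\Z^d$, $B(v,r)$ for its closed balls, and $e_1,\dots,e_d$ for the standard basis.

\subsection{Shifts and processes}

A \emph{shift} is a closed subset of $\mathcal A^{\Z^d}$, with $\mathcal A$ finite, invariant under the maps $\sigma_u(x)_v=x_{u+v}$. It is \emph{of finite type} when it is defined by finitely many forbidden patterns. A \emph{periodic point} is a point with finite orbit. A \emph{block code} is a continuous equivariant map between shifts. A shift $Y$ is \emph{strongly irreducible} with gap $g$ when, for all $x,y\in Y$ and all sets $U,V$ at distance more than $g$, some point of $Y$ agrees with $x$ on $U$ and with $y$ on $V$.

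\begin{definition}
A \textbf{finitely dependent process} on a shift $X$ is a random element of $X$ with shift-invariant law such that, for some $k$, its restrictions to any two sets at distance more than $k$ are independent. A \textbf{continuous solution} of $X$ is a continuous equivariant map $\Omega_d\to X$, where $\Omega_d$ is the set of points of $\{0,1\}^{\Z^d}$ with trivial stabiliser.
\end{definition}

Finite dependence is preserved by block codes and by independent products. The support of a finitely dependent process is strongly irreducible.

\begin{notation}
We denote by $C_r$ the shift of colourings of $\Z^d$ with $4^{(2r+1)^d}$ colours in which distinct sites at distance at most $r$ have distinct colours.
\end{notation}

The following is well known~\cite{HL,Bern}.

\begin{lemma}\label{lem:colour}
The shift $C_r$ has a finitely dependent process and a continuous solution.
\end{lemma}

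\begin{proof}
By~\cite{HL} there is a stationary proper $4$-colouring of $\Z$ whose restrictions to sets at distance more than $1$ are independent. For each $u$ with $0<\|u\|\le r$, put an independent copy on each coset of $\Z u$, and colour each site by the list of its colours.

For the second claim, enumerate the cylinders $U$ such that $U\cap\sigma_uU=\emptyset$ for $0<\|u\|\le r$. They cover $\Omega_d$. Given $\omega\in\Omega_d$, let the rank of $v$ be the index of the first one containing $\sigma_v\omega$. Colour the sites greedily by increasing rank. Each colour depends on finitely many ranks, hence continuously on $\omega$.
\end{proof}

\subsection{Tilings by boxes}

For a vector $t$ of positive integers, set $B_t=\prod_i\{0,\dots,t_i-1\}$ and $\vol(t)=\prod_it_i$. Let $T$ be a finite nonempty set of such vectors. A \emph{tiling} is a partition of $\Z^d$ into sets $a+B_t$ with $t\in T$. We encode it by writing the letter $(t,v-a)$ at each $v\in a+B_t$. The tilings form a shift of finite type $X_T$.

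\subsection{Complexes}

Let $F$ be a simplicial complex whose simplices have at most $D$ vertices. We view a point of its realisation $|F|$ as a probability vector on the vertices. Two simplices are \emph{comparable} when one contains the other. Simply connected spaces are understood to be connected.

\begin{lemma}\label{lem:round}
There is a map $y\mapsto\rd y$ from $|F|$ to the set of simplices, commuting with the automorphisms of $F$, such that $\rd y$ and $\rd{y'}$ are comparable whenever $\|y-y'\|_\infty<1/(2D^2)$.
\end{lemma}

\begin{proof}
For a simplex $\kappa$ set $\beta_\kappa(y)=\max(0,\min_{u\in\kappa}y_u-\max_{u\notin\kappa}y_u)$, an empty maximum being $0$. The simplices with $\beta_\kappa(y)>0$ are superlevel sets of $y$, so they form a chain, and $\sum_\kappa|\kappa|\beta_\kappa(y)=1$. Let $\rd y$ be the smallest simplex which maximises $\beta_\kappa(y)$. The maximum is at least $1/D^2$. Hence $\beta_{\rd y}(y')>0$, and $\rd y$ belongs to the chain of $y'$.
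\end{proof}

\begin{definition}
Let a finite group $G$ act on $F$ by automorphisms, and let $\rho:\Z^d\to G$ be a homomorphism. A family $(\tau_v)_{v\in\Z^d}$ of simplices is \textbf{$R$-coherent} when $\rho(v)\tau_v$ and $\rho(v')\tau_{v'}$ are comparable whenever $\|v-v'\|\le R$.
\end{definition}

This says that $\tau_v$ and $\rho(v'-v)\tau_{v'}$ are comparable, so it is a shift-invariant local condition.

\section{Tilings by $T$ and properties of the phase complex}\label{sec:phase}

\subsection{From simplices to tilings}

Let $N$ be a common multiple of all the side lengths in $T$. Set $G=(\Z/N\Z)^d$, let $\rho:\Z^d\to G$ be the projection, and set $H_t=\rho(\prod_it_i\Z)$.

\begin{definition}
The \textbf{phase complex} $F_T$ has vertex set $G$. Its simplices are the nonempty subsets of the cosets $g+H_t$, for $g\in G$ and $t\in T$. The group $G$ acts on it by translation.
\end{definition}

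\begin{example}
Take the $d$ dominoes, whose tilings are the perfect matchings of $\Z^d$, and $N=2$. The cosets are the vertex sets of the facets of the cube $\{0,1\}^d$, so $F_T$ has the homotopy type of the sphere $S^{d-1}$. Its universal cover is infinite for $d=2$ and finite for $d\ge3$.
\end{example}

\begin{lemma}\label{lem:bricks}
There is a block code from the $2N$-coherent families of simplices of $F_T$ to $X_T$.
\end{lemma}

\begin{proof}
For a simplex $\kappa$, let $n_i$ be the largest divisor of $N$ modulo which all elements of $\kappa$ have the same $i$-th coordinate. Then $\rho^{-1}(\kappa)$ lies in one coset of $\prod_in_i\Z$. Call \emph{$\kappa$-bricks} the boxes $a+B_n$ with $a$ in this coset. They partition $\Z^d$. If $\kappa\subset g+H_t$, then $t_i\mid n_i$ for all $i$, so each brick can be tiled by $T$. If $\kappa\subset\kappa'$, each $\kappa$-brick is a union of $\kappa'$-bricks.

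Given a coherent family $\tau$, let $b(v)$ be the $(\rho(v)+\tau_v)$-brick containing $v$. It is the translate by $v$ of the $\tau_v$-brick containing $0$. If $b(v)$ meets $b(v')$, then $\|v-v'\|\le2N$. The two simplices are then comparable, so one of the bricks contains the other. Hence the maximal bricks among the $b(v)$ partition $\Z^d$. Fill each of them with a tiling that depends only on its shape. This rule is local and equivariant.
\end{proof}

\subsection{Decomposability of loops into squares and triangles}

We denote by (P$^+$) the condition \eqref{P} with $i=j$ also allowed.

\begin{lemma}\label{lem:enlarge}
If $d\ge2$ and $T$ satisfies \eqref{P}, there is a finite set $T'\supset T$ which satisfies \textup{(P$^+$)}, and a block code $X_{T'}\to X_T$.
\end{lemma}

\begin{proof}
Fix $i$. By \eqref{P}, the numbers $t_i$, $t\in T$, have greatest common divisor $1$. Each $t\in T$ tiles the box with $i$-th side $t_i$ and other sides $N$. Stacking these, we tile the box with $i$-th side $n$ and other sides $N$ for all large $n$. For each $i$, add three such boxes to $T$, with three distinct prime values of $n$. One of the three is divisible by neither $p$ nor $q$. The block code subdivides the new boxes in a fixed way.
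\end{proof}

The next statement plays the role of square-decomposability in~\cite{GHO}. It is an instance of the link between coset complexes and presentations studied by H.~Abels and S.~Holz~\cite{AH}.

\begin{proposition}\label{prop:sc}
If $T$ satisfies \textup{(P$^+$)}, then $F_T$ is simply connected.
\end{proposition}

\begin{proof}
Write $G=\bigoplus_{i,p}G_{i,p}$, where $G_{i,p}$ is the Sylow $p$-subgroup of the $i$-th factor. Each $H_t$ is the direct sum of its intersections with these summands, and it contains $G_{i,p}$ when $p\nmid t_i$. By (P$^+$), any two summands lie in a common $H_t$.

Call a step from $g$ to $g+h$ \emph{elementary} when $h$ lies in one summand. Nonzero elementary steps are edges of $F_T$, which is therefore connected. An arbitrary edge lies in a simplex $g+H_t$, and is homotopic inside it to a sequence of elementary steps. If $h,h'$ are consecutive elementary steps starting from $g$, then $g$, $g+h$, $g+h'$ and $g+h+h'$ lie in one simplex. Up to homotopy we may thus exchange $h$ and $h'$, and merge them when they belong to the same summand. Every loop reduces in this way to one with a single step in each summand. These steps have sum zero, so they are all zero.
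\end{proof}

\subsection{When \eqref{P} fails, there is long-range order}

The following proposition is essentially due to Chandgotia and Thorat~\cite{CT}. We include a direct proof. It uses the height function for bars~\cite{CL,KK}, which takes the place of the lift to an infinite square cover.

\begin{proposition}\label{prop:negative}
If \eqref{P} fails, then $X_T$ contains no nonempty strongly irreducible shift.
\end{proposition}

\begin{proof}
Suppose that it contains one, and that every $t\in T$ has $p\mid t_i$ or $q\mid t_j$, where $i\neq j$. Restrict to the plane spanned by $e_i,e_j$. Cut each rectangle into horizontal bars of length $p$ if $p\mid t_i$, and into vertical bars of length $q$ otherwise. We get a nonempty shift $Y$ of tilings of $\Z^2$ by these two bars, strongly irreducible with some gap $g$.

\begin{enumerate}
\item \textbf{The lift.} Let $\Pi=\langle a,b\mid a^p,b^q\rangle$. It acts on its Bass--Serre tree, whose vertices are the left cosets of $\langle a\rangle$ and $\langle b\rangle$. Let $o$ be the vertex $\langle b\rangle$. Every element of finite order is conjugate to a power of $a$ or $b$. Hence the kernel of the abelianisation $\Pi\to\Z/p\Z\times\Z/q\Z$ is torsion-free.

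Draw the site $v$ as the unit square with lower left corner $v$. Label a rightward unit edge by $b^{-k}ab^k$ if it crosses a vertical bar at height $k$ above its base, and by $a$ if it crosses no bar. Symmetrically, label upward edges by $a^{-k}ba^k$ or $b$. The product of the labels around each unit square is trivial. Multiplying labels along any path from $0$ therefore defines $h_x:\Z^2\to\Pi$ for each $x\in Y$. The abelianisation of $h_x(v)$ is $(v_1\bmod p,\ v_2\bmod q)$.

\item \textbf{Rows have few labels.} Call a word \emph{legal} when it occurs in a row of a point of $Y$. Let $\ell(u)$ be the product of the labels along the lower side of a legal word $u$; each label is determined by the letter above it. We can glue $u$ at height $g+1$ above a fixed legal word $u_0$ of the same length. This gives $\ell(u)\in S_0\,\ell(u_0)\,S_0$ for a fixed finite set $S_0$. So the number of values of $\ell$ on words of length $n$ is bounded independently of $n$.

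\item \textbf{A synchronising word.} We follow A.~Bertrand~\cite{Bert}. For legal $y,y'$, let $Z(y,y')$ be the nonempty set of words $z$ of length $g$ such that $yzy'$ is legal. Choose $y,y'$ so that this set is minimal, and set $w=yzy'$ for some $z$ in it. If $uw$ and $wu'$ are legal, then $Z(uy,y'u')=Z(y,y')$ by minimality, so $uwu'$ is legal.

Let $L_n$ be the set of words $u$ of length $n$ such that $uw$ is legal and begins with $w$. Then $L_nL_m\subset L_{n+m}$, and $L_n\neq\emptyset$ for $n\ge n_0:=|w|+g$. Suppose that $\ell(L_n)$ contains $\gamma\ne\gamma'$. They have the same abelianisation, so $\gamma'\gamma^{-1}$ has infinite order. Thus $|S\gamma\cup S\gamma'|>|S|$ for every finite nonempty $S\subset\Pi$, and $|\ell(L_{kn})|>k$ for all $k$. This contradicts Step 2.

Therefore $\ell(L_n)=\{\alpha_n\}$ for $n\ge n_0$, and $\alpha_n\alpha_m=\alpha_{n+m}$. It follows that $\alpha_n=\alpha^n$, where $\alpha=\alpha_{n_0+1}\alpha_{n_0}^{-1}$ has abelianisation $(1,0)$.

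\item \textbf{The lifts are bounded.} Each horizontal label moves $o$ by a distance $2$, so $\alpha^n$ moves it by at most $2n$. A cyclically reduced word with $2k$ syllables has translation length $2k$. If $\alpha$ had infinite order, it would thus be conjugate to some $a^kb^l$ with $a^k,b^l\ne1$, which its abelianisation forbids. So $\alpha$ has finite order.

Every legal word $u$ extends to a word $wzuz'$ of some $L_n$, with $|z|=|z'|=g$. Hence $\ell$ takes finitely many values. The same holds for columns. The sets $h_x(\Z^2)o$ therefore have uniformly bounded diameter.

\item \textbf{Conclusion.} Choose $x,v,v'$ maximising the distance between $h_x(v)o$ and $h_x(v')o$. This distance is even, so the midpoint $\mu$ is a vertex. A finite pattern of $x$ determines $h_x(v)$ and $h_x(v')$. Let $y\in Y$ contain this pattern and its translate by a large vector $u$ with $u_1\equiv u_2\equiv1\bmod pq$. Then $\mu$ and $h_y(u)\mu$ are both midpoints of diameters of $h_y(\Z^2)o$. In a tree this forces $h_y(u)\mu=\mu$. So $h_y(u)$ is conjugate to a power of $a$ or $b$, whereas its abelianisation is $(1,1)$. This is a contradiction.\qedhere
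\end{enumerate}
\end{proof}

\section{Removing higher obstructions with finite covers}\label{sec:covers}

\subsection{Obstruction classes}

\begin{notation}
For a finite group $\Gamma$, let $E\Gamma$ be the complex with vertex set $\{1,2,\dots\}\times\Gamma$ whose simplices are the finite nonempty sets of vertices with distinct first coordinates. We denote by $E^k\Gamma$ its $k$-skeleton.
\end{notation}

This is Milnor's infinite join. It is contractible, and $\Gamma$ acts freely on its simplices by left multiplication. Its equivariant cochains thus compute the cohomology of $\Gamma$. We use standard facts on group cohomology from~\cite[Chapters III and IV]{Brown}, and the following form of obstruction theory~\cite[Section II.3]{tD}.

Let $\Gamma$ act on a simply connected complex $F$, let $k\ge2$, and let $f:E^k\Gamma\to|F|$ be continuous and equivariant. Assign to each oriented $(k+1)$-simplex the homotopy class of $f$ on its boundary. This is an equivariant cocycle, and it defines a class
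\[
\operatorname{ob}(f)\in H^{k+1}(\Gamma;\pi_k(F)).
\]
If $\operatorname{ob}(f)=0$, then the restriction of $f$ to $E^{k-1}\Gamma$ extends equivariantly to $E^{k+1}\Gamma$. The class depends only on the equivariant homotopy class of this restriction. For $k=2$, simple connectivity implies that $f$ exists and that $\operatorname{ob}(f)$ does not depend on $f$. All of this holds as well for any other contractible free $\Gamma$-complex.

\subsection{Construction of the cover}

The next lemma expresses the fact that free profinite groups have strict cohomological dimension at most two~\cite[Section I.3]{Serre}. Here is a direct proof.

\begin{lemma}\label{lem:kill}
Let $\Gamma$ be a finite group, $M$ a $\Gamma$-module, and $c\in H^k(\Gamma;M)$ with $k\ge3$. There is a surjection of finite groups $\Gamma'\to\Gamma$ such that the inflation of $c$ to $H^k(\Gamma';M)$ is zero.
\end{lemma}

\begin{proof}
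Embed the abelian group $M$ in a divisible group $Q$. The module $M$ then embeds in the coinduced module $Q^\Gamma$, which is divisible and has no cohomology in positive degree. So $c$ is the image, under the connecting map, of a class of degree $k-1$ with coefficients in the divisible module $Q^\Gamma/M$. After $k-2\ge1$ such steps we reach a class $c'\in H^2(\Gamma;M')$ with $M'$ divisible. Inflation commutes with connecting maps, so it suffices to treat $c'$.

The integer $m=|\Gamma|$ annihilates $c'$. By the exact sequence
\[
0\to M'[m]\to M'\xrightarrow{\,m\,}M'\to0,
\]
the class $c'$ is represented by a cocycle with values in the $m$-torsion $M'[m]$. Its finitely many values generate a finite submodule $A$. The cocycle defines an extension $1\to A\to\Gamma'\to\Gamma\to1$. The pullback of this extension along $\Gamma'\to\Gamma$ is split by the diagonal. Hence the inflation of the cocycle is zero in $H^2(\Gamma';A)$, and so in $H^2(\Gamma';M')$.
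\end{proof}

\begin{proposition}\label{prop:cover}
Let a finite group $G$ act on a simply connected complex $F$. For every $k$ there are a surjection of finite groups $\pi:\Gamma\to G$ and a continuous $\Gamma$-equivariant map $E^k\Gamma\to|F|$, where $\Gamma$ acts on $F$ through $\pi$.
\end{proposition}

\begin{proof}
For $k\le2$ take $\Gamma=G$. Assume that $f:E^k\Gamma\to|F|$ has been constructed, with $k\ge2$. Apply Lemma~\ref{lem:kill} to $\operatorname{ob}(f)$. The surjection $\Gamma'\to\Gamma$ induces an equivariant simplicial map $E\Gamma'\to E\Gamma$. Its composition with $f$ has as obstruction class the inflation of $\operatorname{ob}(f)$, which is zero. So there is a $\Gamma'$-equivariant map $E^{k+1}\Gamma'\to|F|$.
\end{proof}

\begin{remark}\label{rem:cover}
Given $\rho:\Z^d\to G$, choose $a_i\in\pi^{-1}(\rho(e_i))$. The pairs $(v,\gamma)$ with $\pi(\gamma)=\rho(v)$, with edges from $(v,\gamma)$ to $(v+e_i,\gamma a_i)$, form a finite cover of the grid. Every translation lifts to it. Unlike in the square cover, walks which differ by a square need not have lifts with the same endpoint: going around a square multiplies $\gamma$ by a commutator $[a_i,a_j]$. This freedom is what absorbs the obstructions.
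\end{remark}

\section{When $F$ is simply connected, there is short-range order}\label{sec:short}

\subsection{Slowly varying weights}

We need a variant of the orthogonal markers of S.~Gao and S.~Jackson~\cite{GJ}; see also~\cite[Section 3]{Wang}. It is essential that the number $J$ below does not depend on $\varepsilon$.

\begin{lemma}\label{lem:weights}
Let $J=17^d$. For all $R\geq 1$ and $\varepsilon>0$ there are an integer $r$ and a rule which associates with every colouring in $C_r$ probability vectors $w_v$, $v\in\Z^d$, on $\{1,\dots,J\}\times\Z^d$, such that:
\begin{enumerate}[(i)]
\item the support of $w_v$ consists of at most $d+1$ pairs $(j,m)$, with distinct values of $j$ and with $\|m-v\|\le r$;
\item $\|w_v-w_{v'}\|_1\le\varepsilon$ whenever $\|v-v'\|\le R$;
\item the configuration $v\mapsto(w_v(j,v+m))_{j,m}$ is given by a block code.
\end{enumerate}
\end{lemma}

\begin{proof}
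Choose an integer $\delta$ with $2dR/(2\delta+1)\le\varepsilon$. Set $L=4dJ(4\delta+1)$ and $r=8L$.
\begin{enumerate}
\item \textbf{Markers.} Go through the colours in order, and declare a site to be a marker when no earlier marker lies within distance $L$. Markers are more than $L$ apart, and every site is within $L$ of a marker. Call two distinct markers \emph{neighbours} when their distance is at most $8L$. Neighbours have different colours, and each marker has fewer than $J$ neighbours.

\item \textbf{Types and cubes.} Go through the colours again. Give each marker $m$ the least type $j(m)\in\{1,\dots,J\}$ not used by an earlier neighbour. Give it also the least integer radius $\ell_m\in[2L,3L]$ such that, for all $i$ and all earlier neighbours $m'$, the numbers $m_i\pm\ell_m$ are more than $2\delta$ away from the numbers $m'_i\pm\ell_{m'}$. This is possible because each neighbour excludes at most $4d(4\delta+1)$ radii.

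The cubes $B(m,\ell_m)$ cover $\Z^d$, and markers whose cubes meet are neighbours. The \emph{owner} of a site is the marker of least type whose cube contains it.

\item \textbf{Weights.} Let $w_v(j(m),m)$ be the proportion of sites of $B(v,\delta)$ owned by $m$. Property (iii) is clear. Property (ii) holds because the symmetric difference of $B(v,\delta)$ and $B(v',\delta)$ has relative size at most $2dR/(2\delta+1)$.

The markers whose cubes meet $B(v,\delta)$ lie within $4L$ of $v$. They are neighbours of each other, so their types are distinct. If such a cube does not contain $B(v,\delta)$, then for some $i$ one of the numbers $m_i\pm\ell_m$ lies in $[v_i-\delta,v_i+\delta]$. For each $i$ this happens for at most one of these markers. Among the cubes which contain $B(v,\delta)$, only the one of least type can own one of its sites. This proves (i).\qedhere
\end{enumerate}
\end{proof}

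\subsection{Random lifts}

\begin{theorem}\label{thm:coherent}
Let a finite group $G$ act on a finite-dimensional simply connected complex $F$. Let $\rho:\Z^d\to G$ be a homomorphism and $R\ge1$.
\begin{enumerate}[(a)]
\item There is a finitely dependent process of $R$-coherent families.
\item Let $\pi:\Gamma\to G$ be a surjection of finite groups for which there is a continuous equivariant map $E^d\Gamma\to|F|$. If $\rho=\pi\circ\tilde\rho$ for a homomorphism $\tilde\rho:\Z^d\to\Gamma$, then the $R$-coherent families have a continuous solution.
\end{enumerate}
In both cases only finitely many simplices are used.
\end{theorem}

\paragraph{Sketch of the proof:} \textit{Each site picks a point in its fibre of the cover. Averaging the choices of the nearby markers gives a slowly varying point of $E^d\Gamma$, which we send to $|F|$. Seen from a given site, the result depends only on the differences between nearby choices, and these have the same law everywhere.}

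\begin{proof}
Let $f:E^d\Gamma\to|F|$ be given by Proposition~\ref{prop:cover} in case (a), and by the hypothesis in case (b).
\begin{enumerate}
\item \textbf{Choice of scale.} Let $K$ be the finite $\Gamma$-invariant subcomplex of $E^d\Gamma$ on the vertices $\{1,\dots,J\}\times\Gamma$. The compact set $f(|K|)$ lies in a finite subcomplex of $F$. By uniform continuity and Lemma~\ref{lem:round}, there is $\varepsilon>0$ such that $\rd{f(z)}$ and $\rd{f(z')}$ are comparable for all $z,z'\in|K|$ with $\|z-z'\|_1\le\varepsilon$. Apply Lemma~\ref{lem:weights} with $R$ and $\varepsilon$.

\item \textbf{The coherent family.} Call \emph{lift} any family $(s_v)_{v\in\Z^d}$ in $\Gamma$ with $\pi(s_v)=\rho(v)$. Given a colouring $c\in C_r$ and a lift, set
\[
z_v=\sum_{j,m}w_v(j,m)\cdot(j,s_m),\qquad \tau_v=\rd{f(s_v^{-1}z_v)}.
\]
By (i), $z_v\in|K|$. By (ii), $\|z_v-z_{v'}\|_1\le\varepsilon$ when $\|v-v'\|\le R$. By equivariance, $\rho(v)\tau_v=\rd{f(z_v)}$. Hence $\tau$ is $R$-coherent.

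\item \textbf{Only differences matter.} Set $\xi_v=(s_v^{-1}s_{v+e_i})_{1\le i\le d}$. We have
\[
s_v^{-1}z_v=\sum_{j,m}w_v(j,m)\cdot(j,s_v^{-1}s_m).
\]
Each $s_v^{-1}s_m$ is a product of entries of $\xi$, or of their inverses, along a shortest path from $v$ to $m$. With (i) and (iii), this shows that $\tau$ is the image of $(c,\xi)$ under a block code which does not depend on the lift.

\item \textbf{Conclusion.} For (b), take $s=\tilde\rho$. Then $\xi$ is constant, and we take $c$ from the continuous solution of Lemma~\ref{lem:colour}.

For (a), choose the $s_v$ independently, each uniform in $\pi^{-1}(\rho(v))$. The restrictions of $\xi$ to two sets at distance more than $1$ depend on disjoint sets of these variables, so they are independent. For $u\in\Z^d$ and $\gamma\in\pi^{-1}(\rho(u))$, the family $(s_{u+v})_v$ has the same law as $(\gamma s_v)_v$. Left multiplication by $\gamma$ does not change $\xi$, so $\xi$ is stationary. It remains to take $c$ finitely dependent and independent of $s$.\qedhere
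\end{enumerate}
\end{proof}

\subsection{Finitely dependent tilings}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $T$ be a finite set of boxes in $\Z^d$. The following are equivalent:
\begin{enumerate}[(1)]
\item $T$ satisfies \eqref{P};
\item $X_T$ carries a finitely dependent process;
\item $X_T$ contains a nonempty strongly irreducible shift.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{lem:enlarge} we may assume (P$^+$), so that $F_T$ is simply connected by Proposition~\ref{prop:sc}. Theorem~\ref{thm:coherent}(a) with $R=2N$ and Lemma~\ref{lem:bricks} give (2). Taking the support, (2) implies (3). Proposition~\ref{prop:negative} shows that (3) implies (1).
\end{proof}

\section{Continuous solutions}\label{sec:continuous}

\subsection{The volume obstruction}

\begin{lemma}\label{lem:volume}
If $X_T$ has a continuous solution, then no prime divides the volumes of all the boxes of $T$.
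\end{lemma}

\begin{proof}
Choose $\alpha\in(0,1)^d$ with $1,\alpha_1,\dots,\alpha_d$ rationally independent. For $\theta\in\R/\Z$, let $\omega(\theta)_v$ be $1$ when $\theta+v\cdot\alpha\in[0,\alpha_1)$ modulo $1$, and $0$ otherwise. Let $Z$ be the closure of the set of these configurations. For $u\ne0$, we have $\omega(\theta)_0\ne\omega(\theta)_u$ on an open arc, which every orbit of the rotation by $\alpha_1$ enters in bounded time. Hence no point of $Z$ has period $u$, and $Z\subset\Omega_d$.

Lebesgue measure induces an invariant measure $\mu$ on $Z$. Every clopen subset of $Z$ is a finite union of cylinders, so its measure lies in the group $\Lambda=\Z+\sum_i\alpha_i\Z$. Given a continuous solution, let $U_t\subset Z$ be the clopen set where the letter at the origin is $(t,0)$. By invariance, $1=\sum_t\vol(t)\mu(U_t)$. If $p$ divided all the volumes we would get $1/p\in\Lambda$, which is false.
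\end{proof}

\begin{corollary}\label{cor:matching}
For every $d\ge3$, the perfect matchings of $\Z^d$ carry a finitely dependent process and have no continuous solution.
\end{corollary}

\begin{proof}
Given $i\ne j$, a domino in a third direction has $t_i=t_j=1$. So \eqref{P} holds, while all the volumes are equal to $2$.
\end{proof}

\subsection{Tilings in dimension three}

\begin{theorem}\label{thm:three}
Let $T$ be a finite set of boxes in $\Z^3$. Then $X_T$ has a continuous solution if and only if $T$ satisfies \eqref{P} and $\gcd\{\vol(t):t\in T\}=1$. In particular this property is decidable.
\end{theorem}

\begin{proof}
A shift of finite type with a continuous solution carries a finitely dependent process (\cite{Bern} and \cite[Section 7.3]{GR}; see also~\cite{CT}). Both conditions are therefore necessary, by Theorem~\ref{thm:main} and Lemma~\ref{lem:volume}.

Conversely, assume both. Enlarging $T$ preserves the condition on volumes, so we may assume (P$^+$). Let $c\in H^3(G;\pi_2(F_T))$ be the obstruction class of an equivariant map $E^2G\to|F_T|$. Fix a prime $p$, and $t\in T$ with $p\nmid\vol(t)$. The Sylow $p$-subgroup $G_p$ of $G$ lies in $H_t$, so it fixes the barycentre of the simplex $H_t$. The restriction of $c$ to $G_p$ is the obstruction class of any $G_p$-equivariant map $E^2G\to|F_T|$. The constant map to this barycentre is one, so the restriction is zero.

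A class which vanishes on every Sylow subgroup is zero. Thus there is a $G$-equivariant map $E^3G\to|F_T|$. We conclude by Theorem~\ref{thm:coherent}(b), with $\Gamma=G$, and Lemma~\ref{lem:bricks}.
\end{proof}

\begin{example}
The bars $(2,1,1)$, $(1,2,1)$ and $(1,1,3)$ have a continuous solution. Yet they tile no cube whose side is coprime to $6$: the weight $(-1)^{v_1+v_2}e^{2\pi\mathrm iv_3/3}$ sums to zero on each bar and not on such a cube.
\end{example}

\subsection{Hom shifts}

Let $H$ be a finite connected graph without loops. Its \emph{square group} is the quotient of its fundamental group by the normal subgroup generated by the $4$-cycles. The square cover $\widehat H$ is the corresponding cover, on which the square group acts by deck transformations~\cite{GHO,CGHO}. The graph $\widehat H$ is bipartite, with classes $V_0$ and $V_1$, and its fundamental group is normally generated by its $4$-cycles. The class of an odd closed walk of $H$ exchanges $V_0$ and $V_1$.

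\begin{theorem}\label{thm:hom}
Assume that some odd closed walk of $H$ has finite order in the square group. This holds in particular when $H$ is not bipartite and $\widehat H$ is finite. Then for every $d$, the shift of graph homomorphisms $\Z^d\to H$ has a continuous solution and a finitely dependent process.
\end{theorem}

\begin{proof}
Let $F$ be the complex whose vertices are the edges of $\widehat H$. A nonempty set of edges is a simplex when each of its endpoints in $V_0$ is adjacent to each of its endpoints in $V_1$. Since $\widehat H$ has bounded degree, $F$ has finite dimension.

The edges at a vertex $a$ of $\widehat H$ form a simplex $S_a$. Map $\widehat H$ to $|F|$ by sending $a$ to the barycentre of $S_a$, sending the midpoint of an edge $e$ to the vertex $e$, and extending linearly. An edge $\{ab,a'b'\}$ of $F$, with $a,a'\in V_0$, is homotopic to the path $ab,\ a'b,\ a'b'$, whose two steps lie in $S_b$ and $S_{a'}$. Hence $F$ is connected and the map is surjective on fundamental groups. The image of a $4$-cycle is homotopic to the loop through its four edges, and these form a simplex. So $F$ is simply connected.

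Let $\gamma$ be the class of the given walk, $G=\langle\gamma\rangle$ and $\rho(v)=\gamma^{v_1+\dots+v_d}$. Since $\rho$ factors through $\Z$, it lifts along any surjection $\Gamma\to G$. By Proposition~\ref{prop:cover}, both parts of Theorem~\ref{thm:coherent} apply, with $R=1$.

For each simplex $\kappa$, fix an endpoint $a(\kappa)\in V_0$ of one of its edges. Given a coherent family $\tau$, let $x_v$ be the projection of $a(\tau_v)$ to $H$. It is also the projection of $\rho(v)a(\tau_v)$, which is an endpoint of an edge of $\rho(v)\tau_v$. For adjacent sites $v,v'$, the vertices $\rho(v)a(\tau_v)$ and $\rho(v')a(\tau_{v'})$ lie in opposite classes. By coherence they are endpoints of edges of one simplex, so they are adjacent. Thus $\tau\mapsto x$ is a block code to the homomorphisms.
\end{proof}

\section{A finitely dependent process on a shift of finite type without periodic points}\label{sec:aperiodic}

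We now replace the finite fibres of Remark~\ref{rem:cover} with circles, and let some squares act by an irrational rotation. Local rules force the angle through a quadratic equation. Quadratic irrationals are a classical source of aperiodicity; see for instance~\cite{KLM}.

\begin{theorem}\label{thm:aperiodic}
For every $d\ge4$, there is a shift of finite type on $\Z^d$ which has no periodic point and carries a finitely dependent process.
\end{theorem}

\begin{proof}
It suffices to treat $d=4$, since we can then use independent copies on parallel four-dimensional planes.
\begin{enumerate}
\item \textbf{Notations.} We write cubical cochains on $\Z^4$ as forms $\sum_S\varphi_S\,\dd x_S$, whose coefficients are functions on $\Z^4$. The $\dd x_i$ anticommute and are closed, and
\[
\dd x_i\,\varphi=\varphi(\cdot+e_i)\,\dd x_i,\qquad \dd\varphi=\sum_i(\varphi(\cdot+e_i)-\varphi)\,\dd x_i.
\]
The product is the cup product. We have $\dd^2=0$ and the graded Leibniz rule. Since $\R^4$ is contractible, closed forms of positive degree are exact, with coefficients in $\R$ or in $\R/\Z$. Set $\mathrm v=\dd x_{1234}$, and let $\nu_1,\dots,\nu_5$ be the constant forms
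\[
\dd x_{12}-\dd x_{34},\quad \dd x_{13},\quad \dd x_{14},\quad \dd x_{23},\quad \dd x_{24}.
\]

\item \textbf{The shift.} A point of $X_M$ consists of a $2$-form $\omega$ and $3$-forms $\eta_0,\dots,\eta_5$, with integer coefficients in $[-M,M]$, such that
\begin{equation}\label{eq:sft}
\dd\omega=0,\qquad \dd\eta_0=\omega\omega-4\mathrm v,\qquad \dd\eta_j=\nu_j\omega\quad(1\le j\le5).
\end{equation}
This is a shift of finite type.

\item \textbf{There is no periodic point.} Consider one, and let $\bar\omega$ be the mean of $\omega$, a constant form with rational coefficients. The real cohomology of a torus is represented by the constant forms, so $\omega-\bar\omega$ is the differential of a periodic form. By the Leibniz rule, so is $\omega\omega-\bar\omega\bar\omega$. Taking means in \eqref{eq:sft} gives $\nu_j\bar\omega=0$ for all $j$, and $\bar\omega\bar\omega=4\mathrm v$. The first equations say that $\bar\omega=r(\dd x_{12}+\dd x_{34})$ with $r$ rational. The last one says that $r^2=2$, which is impossible.

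\item \textbf{A random solution with real $\eta_j$.} Set $\lambda=\sqrt2(\dd x_{12}+\dd x_{34})$, so that $\lambda\lambda=4\mathrm v$ and $\nu_j\lambda=0$. Fix a real $1$-form $A$ with $\dd A=\lambda$. Let $\varphi$ be a $0$-form with independent uniform values in $[0,1)$. Write $\psi=A+\dd\varphi$ as $k+f$, where $k$ has integer coefficients and $f$ has coefficients in $[0,1)$.

Modulo $1$, the form $f$ has the Haar distribution on the coset $\{f:\dd f\equiv\lambda\}$ of the compact group of closed $\R/\Z$-valued $1$-forms. This coset is shift-invariant, so $f$ is stationary. Set
\[
\omega=\dd k=\lambda-\dd f,\qquad I_0=-f\omega-\lambda f,\qquad I_j=-\nu_jf\quad(1\le j\le5).
\]
These are bounded equivariant functions of $f$, and $\omega$ is closed with integer coefficients. The Leibniz rule gives $\dd I_0=\omega\omega-4\mathrm v$ and $\dd I_j=\nu_j\omega$.

\item \textbf{Rounding.} Since $\dd(\psi k)=\lambda k-\psi\,\dd k$, we have modulo forms with integer coefficients
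\[
I_0\equiv\dd(\psi k-\lambda\varphi)-\lambda A,\qquad I_j\equiv-\dd(\nu_j\varphi)-\nu_jA.
\]
The forms $\lambda A$ and $\nu_jA$ are deterministic and closed modulo $1$, hence exact modulo $1$. So for $0\le j\le5$ we can write $I_j\equiv\dd\Theta_j$, where the coefficients of the real $2$-form $\Theta_j$ at a site depend only on this site and on the values of $\varphi$ at bounded distance from it.

Let $\Phi_0,\dots,\Phi_5$ be $1$-forms whose coefficients are uniform in $[0,1)$, independent of each other and of $\varphi$. Let $\theta_j$ be the fractional part of $\Theta_j+\dd\Phi_j$, and set $\eta_j=I_j-\dd\theta_j$. These forms have bounded integer coefficients and satisfy \eqref{eq:sft}. So $(\omega,\eta_0,\dots,\eta_5)\in X_M$ for a fixed large $M$.

\item \textbf{Conclusion.} The value of this configuration at a site depends only on the independent variables $\varphi,\Phi_j$ at bounded distance. Its restrictions to distant sets are therefore independent. Conditionally on $\varphi$, the $\theta_j$ are independent, and each has the Haar distribution on the coset $\{\theta:\dd\theta\equiv I_j\}$. This conditional law is an equivariant function of $f$ alone. Since $f$ is stationary, so is $(f,\theta_0,\dots,\theta_5)$, and hence so is $(\omega,\eta_0,\dots,\eta_5)$.\qedhere
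\end{enumerate}
\end{proof}

\begin{remark}
The coefficient $\omega_{12}$, restricted to the plane spanned by $e_1,e_2$, is a finitely dependent process on $\Z^2$. It has integer values, and its sum over every square of side $n$ is $\sqrt2\,n^2+O(n)$, uniformly. Its support is thus strongly irreducible and has no periodic point. This gives a short proof of the main theorem of~\cite{Hoch}.
\end{remark}

\section{Open problems}\label{sec:open}

The \textit{first problem} is the existence of continuous solutions for boxes when $d\ge4$. The two conditions of Theorem~\ref{thm:three} remain necessary. Our proof of sufficiency removes only the first obstruction class, and we do not know how to control the later ones without passing to a non-abelian group $\Gamma$.

\begin{question}
For $d\ge4$, is it decidable whether $X_T$ has a continuous solution?
\end{question}

The \textit{second problem} concerns periodic points. On $\Z^2$, a shift of finite type which contains a nonempty strongly irreducible shift has a periodic point (see~\cite{Salo}). So Theorem~\ref{thm:aperiodic} fails for $d=2$, and one dimension remains.

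\begin{question}
Does every shift of finite type on $\Z^3$ which carries a finitely dependent process have a periodic point?
\end{question}

We do not claim that the shifts $X_M$ are themselves strongly irreducible. The question, recalled in~\cite{Hoch}, of whether strongly irreducible shifts of finite type have periodic points when $d\ge3$ is not settled here.

\end{document}
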